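\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{When Does Greater Product Availability Harm Buyers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study simultaneous search when sellers know how many firms carry a product and buyers do not. Atayev (2022) shows that greater availability can harm buyers in the equilibrium with the most intense search, which arises when search is cheap. We determine the effect of every marginal change in availability in every stable equilibrium where buyers randomize, whatever the search cost. The answer is a threshold rule: an extra seller helps when there are few sellers and, until prices reach marginal cost, harms when there are many. The threshold never exceeds the largest number of sellers at which prices are actually dispersed. Entry in that state harms buyers even when the change is not marginal, provided that they keep randomizing over the same sample sizes.
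\end{abstract}

\section{Introduction}

A buyer who requests several quotes often does not know which of the firms she approaches can supply the product, although the firms themselves do. Atayev (2022) builds this asymmetry into the model of Burdett and Judd (1983). He finds that making the product more available can reduce search so much that buyers lose.

His result concerns one equilibrium. In it, buyers search so intensely that prices are dispersed only in the smallest possible oligopoly, and every larger oligopoly prices at cost. When search is more costly, stable equilibria typically have dispersed prices for many different numbers of sellers. An extra seller then changes the price distribution without collapsing it, and all these distributions affect the incentive to search at once. The effect of availability in such equilibria was left open whenever buyers randomize.

We resolve this question for any number of firms, any distribution of the number of sellers and any search cost. Our main finding is that each stable equilibrium in mixed search strategies has two thresholds. Below the first, an extra seller encourages search and benefits buyers. Between the two, it discourages search but still benefits them. From the second threshold onward it discourages search and harms them, up to the point where prices equal cost. The second threshold is at most the largest number of sellers that occurs with positive probability and generates price dispersion. Hence some improvement in availability is harmful in \emph{every} stable mixed equilibrium in which all buyers search at least two firms.

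The thresholds come from a concavity property. As the number of sellers varies, the gain from one more search is a strictly concave function of the expected price. Each successive seller therefore removes more of the incentive to search per unit of price reduction than the previous one.

We also obtain two further results. First, entry in the highest state with dispersed prices is harmful even if the change is large, as long as buyers continue to mix over the same sample sizes. Second, harm occurs when firms stock the product independently and the stocking probability rises, although this makes monopoly less likely.

Section \ref{s:lit} reviews related work and Section \ref{s:model} sets out the model. Section \ref{s:eq} analyzes equilibria, Section \ref{s:cs} contains the main results, and Section \ref{s:ext} extends them. Proofs are in the appendix.

\section{Related Literature}\label{s:lit}

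The closest paper is Atayev (2022), from which we take the model, the description of equilibria and the notion of stability.\footnote{Statement numbers refer to the version arXiv:2109.15211.} Let $N$ be the number of firms, and let $\underline n$ be the smallest number of sellers above one that has positive probability. His Proposition 6 treats buyers who mix between $N-\underline n+1$ and $N-\underline n+2$ searches. It shows that moving probability from $\underline n$ to larger numbers reduces search and surplus. These conclusions are a special case of our Propositions \ref{p:main} and \ref{p:large}.

We use two of his ideas. The concavity in our Lemma \ref{l:q} is his Lemma 2, and the variance term in that lemma extends his use of the Cauchy--Schwarz inequality. What is new is the comparison across different numbers of sellers in Proposition \ref{p:concave}. That proposition also proves that price dispersion, measured by the gain from search, is single-peaked in the number of sellers, a shape he describes informally.

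The idea that a change favorable to buyers can backfire by weakening search appears in the analyses of price caps by Fershtman and Fishman (1994) and Armstrong, Vickers and Zhou (2009). Janssen and Moraga-Gonz\'alez (2004) and Moraga-Gonz\'alez, S\'andor and Wildenbeest (2017) show that entry can raise prices when search costs differ across buyers and every searched firm has the product. Our buyers are identical. Janssen and Non (2009) and Lester (2011) study uncertain availability without the information asymmetry. Bergemann, Brooks and Morris (2021) bound prices for a given distribution of the number of quotes, whereas our question is how that distribution responds to availability.

\section{Model}\label{s:model}

There are $N\ge3$ firms. With probability $\theta_n$, a uniformly drawn set of $n$ of them carries a homogeneous product, where $0\le n\le N$. We call these firms \emph{sellers} and call $n$ the \emph{state}. Sellers observe $n$, have zero cost and set prices simultaneously.

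A unit mass of buyers have unit demand and a valuation normalized to one. A buyer observes neither $n$ nor prices. She chooses a number $l\ge1$, pays $(l-1)c$ with $c>0$, and samples $l$ firms without replacement. If she finds any sellers, she buys from the cheapest. Her \emph{virtual price} is the price she pays, or one if she finds no seller. The number of sellers she finds in state $n$ has generating function
\[
\alpha_{nl}(x)=\sum_i\frac{\binom ni\binom{N-n}{l-i}}{\binom Nl}\,x^i .
\]
We consider symmetric Bayesian-Nash equilibria. The product becomes \emph{more available} if $\theta$ rises in the sense of first-order stochastic dominance.

\section{Equilibrium Analysis}\label{s:eq}

\subsection{Preliminary Results}

Prices are exchangeable across firms, so the gain from an additional search falls with the sample size. In an equilibrium with active search, buyers either all choose the same sample size or mix between two adjacent ones (Atayev, 2022, Proposition 2). In the first case, except at knife-edge values of $c$, search does not respond to a small change in $\theta$, and greater availability weakly benefits buyers (his Proposition 8). We therefore study the second case.

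Suppose that a share $q\in(0,1)$ of buyers search $k$ firms and the rest search $k+1$, where $1\le k\le N-1$. Let $\beta_n=q\alpha_{nk}+(1-q)\alpha_{n,k+1}$. A monopolist charges one. If $n\ge N-k+2$, every buyer finds at least two sellers and the price is zero. If $2\le n\le N-k+1$, we call the state \emph{dispersed}. There a seller who charges $p$, and undercuts each rival with probability $x$, earns $p\beta_n'(x)/n$. Indifference gives the inverse price distribution $p_n(x)=\beta_n'(0)/\beta_n'(x)$.

For $1\le n\le N-k+1$, a buyer who searches $l$ firms has expected virtual price $\alpha_{nl}(0)+\int p_n\alpha_{nl}'$. Integrals without limits are over $x\in[0,1]$. Define
\[
W_n=\beta_n'(0),\quad D_n=\alpha_{nk}(0)-\alpha_{n,k+1}(0),\quad
\Phi_n=\frac{\alpha_{nk}'-\alpha_{n,k+1}'}{\beta_n'},\quad \varphi_n=\int\Phi_n .
\]
The average virtual price $V_n$ and the gain $B_n$ from the $(k+1)$th search are then
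\begin{equation}\label{e:VB}
V_n=\beta_n(0)+W_n,\qquad B_n=D_n+W_n\varphi_n .
\end{equation}
We have $(V_n,B_n)=(1,0)$ for $n\le1$ and $(V_n,B_n)=(0,0)$ for $n\ge N-k+2$. The pair $(k,q)$ is a \emph{mixed equilibrium} if and only if
\begin{equation}\label{e:eq}
\sum_n\theta_nB_n=c .
\end{equation}
Buyers' surplus is $S=1-\sum_n\theta_nV_n-(k-q)c$.

\subsection{Stability}

Write $\partial$ for the derivative with respect to $q$, and note that a higher $q$ means less search. A mixed equilibrium is \emph{stable} if $\sum_n\theta_n\partial B_n>0$, so that a drop in search raises the incentive to search. Let $A_n=\partial V_n-B_n$. This is the rate at which a drop in search raises buyers' outlay in state $n$, net of their private gain from searching. Both $A_n$ and $\partial B_n$ vanish outside the dispersed states.

\begin{lemma}\label{l:q}
In a dispersed state, $B_n$ is positive and strictly concave in $q$, and
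\begin{equation}\label{e:var}
A_n=W_n(\Phi_n(0)-\varphi_n)>0,\qquad \partial B_n=\varphi_nA_n-W_n\Var\Phi_n<\varphi_nA_n,
\end{equation}
where the variance is taken with $x$ uniform on $[0,1]$. Moreover, $\varphi_n$ is nondecreasing in $n$ and nonincreasing in $q$.
\end{lemma}

\subsection{The Effect of One More Seller}

We refer to the move from $n$ to $n+1$ sellers as \emph{step} $n$. Only steps $1,\dots,\hat n$ affect $(V_n,B_n)$, where $\hat n=\min\{N-k+1,N-1\}$. For these steps let
\[
\delta_n=V_n-V_{n+1},\qquad \sigma_n=\frac{B_n-B_{n+1}}{V_n-V_{n+1}} .
\]
Holding search fixed, $\delta_n$ is the price reduction that the entrant brings. The ratio $\sigma_n$ is the incentive to search that is lost per unit of this reduction.

\begin{proposition}\label{p:concave}
For all $N$, $k$ and $q\in(0,1)$, we have $\delta_n>0$ for $1\le n\le\hat n$, and
\begin{itemize}
\item[(i)] $\sigma_1<0$ and $\sigma_1<\sigma_2<\dots<\sigma_{\hat n}$;
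\item[(ii)] $\sigma_n\ge\varphi_n$ for $1\le n\le\hat n$.
\end{itemize}
\end{proposition}

Part (i) says that the points $(V_n,B_n)$ lie on a strictly concave curve. In particular, $B_n$ is single-peaked in $n$. Part (ii), combined with \eqref{e:var}, compares two ways of changing prices. Per unit of buyers' outlay, entry lowers the incentive to search by more than a drop in search restores it.

\section{Comparative Statics}\label{s:cs}

Fix a stable mixed equilibrium $(k,q)$. Let $\bar n$ be the largest dispersed state with $\theta_{\bar n}>0$, which exists by \eqref{e:eq}.

\subsection{Marginal Changes}

Let $\theta$ change at rate $\dot\theta$. The flow of probability across step $n$ is $\gamma_n=-\sum_{i\le n}\dot\theta_i$, and availability rises when all flows are nonnegative. The following is our main result.

\begin{proposition}\label{p:main}
In any stable mixed equilibrium, $\sigma^*=\sum_n\theta_n\partial B_n\big/\sum_n\theta_nA_n$ satisfies $0<\sigma^*<\varphi_{\bar n}$, and
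\begin{equation}\label{e:main}
\dot q=\frac{\sum_{n=1}^{\hat n}\gamma_n\delta_n\sigma_n}{\sum_n\theta_n\partial B_n},\qquad
\dot S=\sum_{n=1}^{\hat n}\gamma_n\delta_n\Big(1-\frac{\sigma_n}{\sigma^*}\Big).
\end{equation}
There are thresholds $2\le n^\circ\le n^*\le\bar n$ such that a positive flow across step $n\in\{1,\dots,\hat n\}$
\begin{itemize}
\item[(i)] weakly increases search and raises surplus if $n<n^\circ$;
\item[(ii)] reduces search and weakly raises surplus if $n^\circ\le n<n^*$;
\item[(iii)] reduces search, raises the expected virtual price and lowers surplus if $n\ge n^*$.
\end{itemize}
Flows across all other steps have no effect.
\end{proposition}

The intuition is as follows. A flow across step $n$ saves buyers $\delta_n$ directly. It also lowers the gain from search by $\delta_n\sigma_n$, so search must adjust until that gain again equals $c$. Each unit of gain restored in this way costs buyers $1/\sigma^*$. The step is therefore harmful exactly when $\sigma_n>\sigma^*$. By Proposition \ref{p:concave}, this holds from a threshold onward, and the threshold is at most $\bar n$.

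Thus, unless $\bar n=N$, moving probability from $\bar n$ to any higher state harms buyers. The exception can occur only when $k=1$. Atayev's equilibrium is the case $\bar n=\underline n=N-k+1$. Taking $\underline n=2$ there gives $n^*=\bar n$, so the upper bound on $n^*$ is attained.

More generally, a marginal transfer from a state $j\in\{1,\dots,\hat n\}$ to a state $i>j$ is harmful if and only if $(B_j-B_i)/(V_j-V_i)>\sigma^*$. This ratio is a weighted average of consecutive $\sigma_n$, so it is nondecreasing in both $i$ and $j$.

\subsection{Large Changes}

One cannot simply integrate Proposition \ref{p:main}, because moving probability upward may raise both $\bar n$ and $n^*$. The conclusion for state $\bar n$ nevertheless survives.

\begin{proposition}\label{p:large}
Let $(k,q)$ be a stable mixed equilibrium under $\theta$. Obtain $\tilde\theta$ by moving any positive amount of probability from $\bar n$ to any collection of higher states. Then every mixed equilibrium $(k,\tilde q)$ under $\tilde\theta$ has less search, a higher expected virtual price and lower surplus.
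\end{proposition}

For example, suppose that buyers know the number of sellers but not their identities. Among stable equilibria in which they mix between $k$ and $k+1$ searches, their surplus is then strictly decreasing in the number of sellers.

\section{Extensions}\label{s:ext}

\subsection{Independent Stock-Outs}

Suppose that each firm carries the product independently with probability $\pi$. A rise in $\pi$ creates flows across all steps, including the beneficial step from monopoly to duopoly. In the numerical examples summarized by Atayev (2022), buyers gain when states with at most one seller have positive probability. This is not a general pattern.

\begin{proposition}\label{p:binom}
Fix $\pi,q\in(0,1)$ and $k$ with $(k+1)\pi>3$. For all large $N$, at the search cost given by \eqref{e:eq}, $(k,q)$ is a stable mixed equilibrium and a marginal rise in $\pi$ lowers surplus.
\end{proposition}

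\subsection{The Price Conditional on Purchase}

Atayev's Proposition 6(iii) also states that the average price \emph{conditional on purchase} rises. In his equilibrium this follows from Proposition \ref{p:main} if $\theta_1=0$, because the probability of purchase is then constant. If $\theta_1>0$ it can fail, because buyers who search less find the monopolist less often. This is why our results are stated for the virtual price.

To see the failure, let $N=3$, $k=2$, $\theta_0=0$ and $\theta_1,\theta_2>0$. Then $\Phi_2=(1-2x)/(q+(3-2q)x)$, and \eqref{e:eq} reads $\frac23q\theta_2\varphi_2=c$. The conditional price is
\[
1-\frac{1-\theta_1-2q\theta_2/3}{1-q\theta_1/3}.
\]
As $c\to0$, the stable equilibrium has $q\to0$ and $\varphi_2\to\infty$, while $-q\,\partial\varphi_2=q\int\Phi_2^2\le1$. Now move probability from state 2 to state 3, which raises $q$. Along this path $d(q\theta_2)/dq=\theta_2q\int\Phi_2^2/\varphi_2\to0$. The derivative of the conditional price with respect to $q$ therefore tends to $-\theta_1(1-\theta_1)/3<0$.

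\section{Conclusion}

Harm from greater availability does not depend on cheap search. Whenever buyers mix in a stable equilibrium, one threshold separates the states in which entry helps from those in which it harms. Our results compare equilibria with the same pair of sample sizes. They do not sign the effect of a change so large that buyers abandon that pair, which also depends on equilibrium selection.

\appendix
\numberwithin{equation}{section}

\section{Hypergeometric Distribution}

Let $L=N-k$, $d=k-1$ and $y=1-x$. We index states by the number of rivals $m=n-1\in\{0,\dots,L\}$, and write $u_m=m/L$ and $\nabla F_m=F_m-F_{m-1}$. Let $f_{m,l}$ be the analogue of $\alpha_{ml}$ in a population of $N-1$ firms. Conditioning on one sampled firm being a seller gives
\begin{equation}\label{a:1}
\alpha_{nl}'=\frac{nl}{N}f_{m,l-1},\qquad \alpha_{nk}-\alpha_{n,k+1}=\frac nN\,y f_{m,k}.
\end{equation}
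Making one randomly chosen seller inactive gives
\begin{equation}\label{a:2}
\alpha_{n-1,l}-\alpha_{nl}=\frac yn\alpha_{nl}',\qquad f_{m-1,l}-f_{m,l}=\frac ym f_{m,l}' .
\end{equation}

Let $X_m$ have the noncentral hypergeometric distribution $\Pr(X_m=i)\propto\binom di\binom L{m-i}x^i$. Its mean is $\mu_m=xf_{m,d}'/f_{m,d}$. If $i$ of the first $d$ draws are sellers, the next draw is a seller with probability $(m-i)/L$. Hence
\begin{equation}\label{a:3}
f_{m,k}=(1-z_m)f_{m,d},\qquad\text{where } z_m(x)=y(m-\mu_m)/L .
\end{equation}
Note that $z_0=0$, $z_m(0)=u_m$ and $0\le z_m\le yu_m$.

\begin{lemma}\label{l:hyp}
Let $1\le m\le L$, and put $\lambda=\mu_m/(mx)$, $g=y/(1+y\lambda)$ and $Y=z_m/u_m=y(1-x\lambda)$. Then
\begin{itemize}
\item[(i)] $Y$ decreases strictly from $1$ to $0$ on $[0,1]$, and $\nabla z_m=-gY'/L$;
\item[(ii)] $0\le\lambda\le d/(1+Lx)$;
\item[(iii)] $0\le\nabla z_m\le y/L$, and $\nabla z_{m+1}\le\nabla z_m$ if $m<L$.
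\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $x\mu_m'=\Var X_m$, the function $m-\mu_m$ is nonincreasing. It is positive because $\mu_m(1)=md/(N-1)<m$. So $Y$ is strictly decreasing. Differentiating $1-z_m=f_{m,k}/f_{m,d}$ and using \eqref{a:2} gives
\[
-yz_m'=m\frac{f_{m-1,d}}{f_{m,d}}\nabla z_m=m(1+y\lambda)\nabla z_m .
\]

(ii) The ratio of consecutive probabilities of $X=X_m$ yields the classical identity (Mantel and Hankey, 1975)
\begin{equation}\label{a:mom}
E[X(L-m+X)]=xE[(d-X)(m-X)].
\end{equation}
The left side is at least $(L-m+1)\mu_m$, and the right side is at most $xm(d-\mu_m)$. Thus $\lambda\le d/(L-m+1+mx)\le d/(1+Lx)$.

(iii) Part (i) gives $\nabla z_m\ge0$, so $\nabla\mu_m\le1$. The likelihood ratio of $X_m$ to $X_{m-1}$ is proportional to $(L-m+1+i)/(m-i)$, which increases in $i$. So $\nabla\mu_m\ge0$, which gives $\nabla z_m\le y/L$.

It remains to show that $e=\mu_{m+1}-2\mu_m+\mu_{m-1}\ge0$. Substituting $E[X^2]=x\mu_m'+\mu_m^2$ into \eqref{a:mom} gives
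\[
xy\mu_m'=xdm-(L+xd)\mu_m+ym\mu_m-y\mu_m^2 .
\]
Taking the second difference in $m$,
\[
xye'=-(L+xd-ym+2y\mu_m)\,e+y\sum_{i=m}^{m+1}\nabla\mu_i(1-\nabla\mu_i).
\]
The expression in the first parentheses is positive, and the sum is nonnegative. So $e'>0$ at any interior point where $e<0$, and $e$ cannot have a negative interior minimum. Since $e(0)=e(1)=0$, we conclude that $e\ge0$.
\end{proof}

Finally, let
\[
s=k+1-q,\qquad \eta=\frac{(1-q)(k+1)}s\in(0,1),\qquad \epsilon=1-\eta,\qquad U(z)=\frac z{1-\eta z}.
\]
Equations \eqref{a:1} and \eqref{a:3} give $\beta_n'=\frac{ns}Nf_{m,d}\,(1-\eta z_m)$, and therefore
\begin{equation}\label{a:Phi}
s\Phi_n=(k+\epsilon)U(z_m)-1,\qquad \frac{sD_n}{W_n}=\frac{1-u_m}{1-\eta u_m}=1-\epsilon U(u_m).
\end{equation}
It follows that
\begin{equation}\label{a:J}
J_m:=\frac{sB_n}{W_n}=(k+\epsilon)\int U(z_m)-\epsilon U(u_m).
\end{equation}

\section{Proofs}

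\subsection{Proof of Lemma \ref{l:q}}

Integration by parts gives $B_n=\int(-p_n')(\alpha_{nk}-\alpha_{n,k+1})$, which is positive by \eqref{a:1}. By \eqref{a:Phi} and Lemma \ref{l:hyp}, $\Phi_n$ is strictly decreasing in $x$ and nondecreasing in $n$. From the definitions,
\[
\partial\Phi_n=-\Phi_n^2,\qquad \partial W_n=W_n\Phi_n(0),\qquad \partial V_n=D_n+W_n\Phi_n(0).
\]
These facts give the monotonicity of $\varphi_n$ and the formula for $A_n$. They also give
\[
\partial B_n=W_n\Big(\Phi_n(0)\varphi_n-\int\Phi_n^2\Big),\qquad
\partial^2B_n=-2W_n\int\Phi_n^2\,(\Phi_n(0)-\Phi_n)<0 .
\]
The first of these equations is the second part of \eqref{e:var}. \qed

\subsection{Proof of Proposition \ref{p:concave}}

\emph{Step 1: a formula for $\sigma_n$.} Let $1\le n\le\hat n$. By \eqref{a:2}, $\beta_n(0)-\beta_{n+1}(0)=W_{n+1}/(n+1)$, where $W_{N-k+2}=0$. Hence
\begin{equation}\label{b:delta}
\delta_n=(1-\omega_m)W_n,\qquad
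\omega_m:=\frac{nW_{n+1}}{(n+1)W_n}=\frac{L-m}{L-m+d}\cdot\frac{1-\eta u_{m+1}}{1-\eta u_m}.
\end{equation}
Here $\omega_m\in(0,1)$ for $m<L$, and $\omega_L=0$. The case $m=L$ arises only if $k\ge2$. So $\delta_n>0$, and $\sigma_1=-B_2/\delta_1<0$. Both factors of $\omega_m$ are nonincreasing in $m$, and hence so is
\[
o_m:=\frac{\omega_m}{1-\omega_m}=\frac{L(1-u_m)(1-\eta u_{m+1})}{E_m},\qquad E_m:=k-\epsilon-k\eta u_m>0 .
\]
For a sequence $F_0,\dots,F_L$ define the linear operator
\[
(\mathcal TF)_m=F_m-o_m\Big(\frac{m+2}{m+1}F_{m+1}-F_m\Big).
\]
Throughout, terms multiplied by $o_L=0$ are omitted. By \eqref{a:J} and \eqref{b:delta}, $s\sigma_n=(\mathcal TJ)_m$.

\medskip
\emph{Step 2: part (ii).} By \eqref{a:Phi}, $s\varphi_n=J_m-(1-u_m)/(1-\eta u_m)$. So (ii) holds with equality if $m=L$. For $m<L$, put $a=\eta u_m$ and $a_+=\eta u_{m+1}$. We must show that
\begin{equation}\label{b:goal}
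L\Big(\frac{m+2}{m+1}J_{m+1}-J_m\Big)\le\frac{E_m}{(1-a)(1-a_+)} .
\end{equation}
Lemma \ref{l:hyp}(iii) and $z_m\le yu_m$ give
\begin{align}
L\Big(\frac{m+2}{m+1}U(z_{m+1})-U(z_m)\Big)
&=\frac{LU(z_{m+1})}{m+1}+\frac{L\nabla z_{m+1}}{(1-\eta z_m)(1-\eta z_{m+1})}\notag\\
&\le\frac y{1-a_+y}+\frac y{(1-ay)(1-a_+y)},\label{b:bound}
\end{align}
with equality at $x=0$. Replacing $a$ by $a_+$ increases the last expression and turns it into the derivative of $y^2/(1-a_+y)$ with respect to $y$. Its integral is therefore at most $1/(1-a_+)$. By \eqref{a:J}, the left side of \eqref{b:goal} is at most
\[
\frac{k+\epsilon}{1-a_+}-\frac{\epsilon(2-a)}{(1-a)(1-a_+)}=\frac{E_m}{(1-a)(1-a_+)} .
\]

\medskip
\emph{Step 3: part (i) for $k=1$.} Now $z_m=yu_m$. Expanding \eqref{a:J} in powers of $u_m$ gives $(1-\eta u_m)J_m=\eta u_mQ_m$, where
\[
Q_m=\frac12-(1+\epsilon)\sum_{i\ge1}\frac{\eta^{i-1}u_m^i}{(i+1)(i+2)} .
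\]
This sequence is strictly decreasing and concave in $m$. Step 1 yields $s\sigma_n=mQ_m-(m+2)Q_{m+1}$. Therefore
\[
s(\sigma_{n+1}-\sigma_n)=(m+3)(Q_{m+1}-Q_{m+2})-m(Q_m-Q_{m+1})>0 .
\]

\medskip
\emph{Step 4: for $k\ge2$, it suffices that $J_m$ increases.} For $1\le m\le L$,
\[
\nabla(\mathcal TF)_m=(1+o_{m-1})\nabla F_m-o_m\frac{m+2}{m+1}\nabla F_{m+1}
+\Big(o_{m-1}-\frac{m\,o_m}{m+1}\Big)\frac{F_m}m ,
\]
and the coefficient of $F_m/m$ is nonnegative. Take $F_m=U(z_m(x))$, so that
\[
\nabla F_m=\frac{\nabla z_m}{(1-\eta z_m)(1-\eta z_{m-1})}\ge0 .
\]
Lemma \ref{l:hyp}(iii) gives $z_m\ge m\nabla z_m$ and $z_{m+1}-z_{m-1}\le2/L$. Together with $z_i\le u_i$ and the concavity of $z_m$ in $m$, these imply
\[
\frac{F_m}m\ge(1-\eta u_{m-1})\nabla F_m,\qquad
\nabla F_{m+1}\le\frac{1-\eta z_{m-1}}{1-\eta z_{m+1}}\nabla F_m\le\frac{1-\eta u_{m-1}}{1-\eta u_{m+1}}\nabla F_m .
\]
All of these inequalities are equalities at $x=0$. So there is a number $\Lambda_m$, independent of $x$, such that $\nabla(\mathcal TF)_m\ge\Lambda_m\nabla F_m$ for all $x$, with equality at $x=0$. The only negative weight in \eqref{a:J} is on $x=0$. Consequently,
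\[
s(\sigma_n-\sigma_{n-1})=\nabla(\mathcal TJ)_m\ge\Lambda_m\nabla J_m .
\]
To sign $\Lambda_m$, evaluate at $x=0$. The equality case of \eqref{b:bound} gives
\[
(\mathcal TF)_m=\frac{(k+1)u_m-2}{k-\epsilon-k\eta u_m},
\]
which also holds for $m=L$. This is strictly increasing in $u_m$, because $(k+1)(k-\epsilon)-2k\eta=d(k+\epsilon)>0$. Hence $\Lambda_m>0$.

\medskip
\emph{Step 5: for $k\ge2$, $\nabla J_m>0$.} We have $J_1>0=J_0$, so let $2\le m\le L$. Use the notation of Lemma \ref{l:hyp}, and put $a=\eta u_m$ and $a_-=\eta u_{m-1}$. Concavity in $m$ gives $z_{m-1}\ge u_{m-1}Y$. Also, $(1-t)/(1-tY)\ge\epsilon/(1-\eta Y)$ for $0\le t\le\eta$. By Lemma \ref{l:hyp}(i),
\[
L(1-a)(1-a_-)\nabla U(z_m)\ge\frac{(1-a)(1-a_-)}{(1-aY)(1-a_-Y)}(-gY')\ge\frac{\epsilon^2(-gY')}{(1-\eta Y)^2},
\]
while $L(1-a)(1-a_-)\nabla U(u_m)=1$. Change variables to $Z=\epsilon Y/(1-\eta Y)\in[0,1]$, for which $dZ=\epsilon\,dY/(1-\eta Y)^2$. By \eqref{a:J}, $\nabla J_m>0$ if $(k+\epsilon)\int_0^1g\,dZ>1$, that is, if
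\begin{equation}\label{b:key}
\int_0^1(1-kg)\,dZ<\frac\epsilon{k+\epsilon}.
\end{equation}

We bound $g$ from below using two facts. First, $g-Y=g\lambda(x-y+xy\lambda)$, so $g\ge Y$ for $x\ge\frac12$. Second, $L\ge2$ and Lemma \ref{l:hyp}(ii) give
\begin{equation}\label{b:g}
\frac1g=\frac1y+\lambda\le\frac1{1-x}+\frac d{1+2x}.
\end{equation}
The right side is convex in $x$. It equals $k$ at $x=0$ and $2+d/2$ at $x=\frac12$.

If $k\ge3$, then $2+d/2\le k$, so $g\ge\min\{Y,1/k\}$ for all $x$. Integrating by parts and using that $Z$ is convex in $Y$,
\[
\int_0^1(1-kg)\,dZ\le\int_0^1(1-kY)_+\,dZ=k\int_0^{1/k}Z\,dY\le\frac{Z(1/k)}2=\frac\epsilon{2(k-\eta)}<\frac\epsilon{k+\epsilon}.
\]

If $k=2$, then \eqref{b:g} gives $g\ge\frac12$ for $x\le\frac14$ and $g\ge\frac25$ for $x\le\frac12$. Fix $x\in[\frac14,\frac12]$, and regard $g-\frac25Y$ as a function of $\lambda\in[0,1/(1+2x)]$. Its derivative is $-g^2+\frac25xy\le-\frac4{25}+\frac1{10}<0$. Evaluating at the largest $\lambda$,
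\[
g-\frac25Y-\frac14\ge\frac{3(4x-1)(1-2x)(2+3x)}{20(2+x)(1+2x)}\ge0 .
\]
Thus $g\ge\min\{Y,\frac14+\frac25Y,\frac12\}$ for all $x$. Equivalently,
\[
1-2g\le h(Y):=\tfrac12\big(1-\tfrac{12}5Y\big)_++\tfrac12\big(1-\tfrac85Y\big)_+ .
\]
The left side of \eqref{b:key} is then at most $\epsilon I(\eta)$, where $I(\eta)=\int_0^1h(Y)(1-\eta Y)^{-2}dY$. The function $I$ is convex, with
\[
I(0)=\tfrac{25}{96}<0.3,\qquad I(1)=\tfrac65\ln\tfrac{12}7+\tfrac45\ln\tfrac83-1<0.45 .
\]
Hence $(2+\epsilon)I(\eta)\le0.15(3-\eta)(2+\eta)\le\frac{15}{16}<1$, which proves \eqref{b:key}. \qed

\subsection{Proof of Proposition \ref{p:main}}

Stability and Lemma \ref{l:q} give
\[
0<\sum_n\theta_n\partial B_n<\sum_{n=2}^{\bar n}\theta_n\varphi_nA_n\le\varphi_{\bar n}\sum_n\theta_nA_n ,
\]
so $0<\sigma^*<\varphi_{\bar n}$. Summation by parts gives $\sum_n\dot\theta_nV_n=-\sum_n\gamma_n\delta_n$ and $\sum_n\dot\theta_nB_n=-\sum_n\gamma_n\delta_n\sigma_n$. The implicit function theorem applied to \eqref{e:eq} then yields $\dot q$. Using \eqref{e:eq} once more,
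\[
\dot S=\sum_n\gamma_n\delta_n-\Big(\sum_n\theta_n\partial V_n-c\Big)\dot q=\sum_n\gamma_n\delta_n-\dot q\sum_n\theta_nA_n ,
\]
which proves \eqref{e:main}.

Let $n^\circ$ be the first step with $\sigma_n>0$, and let $n^*$ be the first step with $\sigma_n>\sigma^*$. If either does not exist, set it equal to $N$. Since $\sigma_1<0$, we have $2\le n^\circ\le n^*$. If $\bar n<N$, then $\bar n\le\hat n$, and Proposition \ref{p:concave}(ii) gives $\sigma_{\bar n}\ge\varphi_{\bar n}>\sigma^*$. So $n^*\le\bar n$ in all cases. The signs in (i)--(iii) follow from \eqref{e:main} and Proposition \ref{p:concave}(i). In (iii), surplus falls although less is spent on search, so the expected virtual price rises. \qed

\subsection{Proof of Proposition \ref{p:large}}

We now display the dependence on the share $r$ of buyers who search $k$ firms. Put $\varphi^*=\varphi_{\bar n}(q)$, which is positive by Proposition \ref{p:main}.

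\medskip
\emph{Step 1: $\tilde q>q$.} Let $r\le q$. For $\bar n\le n\le\hat n$ we have $\sigma_n(r)\ge\varphi_n(r)\ge\varphi^*>0$, so $B_i(r)<B_{\bar n}(r)$ for all $i>\bar n$. Thus
\[
\sum_n\tilde\theta_nB_n(r)<\sum_n\theta_nB_n(r)\le c ,
\]
where the last inequality follows from concavity in $r$ and stability. So $r$ is not an equilibrium share under $\tilde\theta$.

\medskip
\emph{Step 2: a reformulation.} For $r\ge q$ define
\[
\rho(r)=1+(r-q)\varphi^*,\qquad T_n(r)=\rho(r)B_n(r)-\varphi^*V_n(r).
\]
Applying \eqref{e:eq} to both equilibria gives
\begin{equation}\label{b:T}
\varphi^*(\tilde S-S)=\sum_n\tilde\theta_nT_n(\tilde q)-\sum_n\theta_nT_n(q).
\end{equation}
For $n\le1$ and for $n\ge N-k+2$, the function $T_n$ is constant.

\medskip
\emph{Step 3: states $2\le n\le\bar n$.} The definition of $\Phi_n$ gives $\Phi_n(x;r)=H(\Phi_n(x;q))$, where $H(t)=t/(1+(r-q)t)$. The denominator is positive, being a ratio of values of $\beta_n'$, and on this domain $H$ is increasing and concave. By Jensen's inequality,
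\[
\varphi_n(r)\le H(\varphi_n(q))\le H(\varphi^*)=\varphi^*/\rho(r).
\]
Then \eqref{e:var} gives
\[
\frac{dT_n}{dr}=\rho\,\partial B_n-\varphi^*A_n<A_n(\rho\varphi_n-\varphi^*)\le0 .
\]
Hence $T_n(\tilde q)<T_n(q)$.

\medskip
\emph{Step 4: states $n>\bar n$.} For $\bar n\le n\le N-k+1$, let $T_n^0=D_n-\varphi^*\beta_n(0;q)$. Since $\beta_n(0;r)=\beta_n(0;q)+(r-q)D_n$, equation \eqref{e:VB} gives
\[
T_n(r)=T_n^0+W_n(r)\big(\rho(r)\varphi_n(r)-\varphi^*\big).
\]
In particular, $T_{\bar n}(q)=T_{\bar n}^0$. For $\bar n\le n\le N-k$, equation \eqref{a:2} and Lemma \ref{l:q} give
\[
T_n^0-T_{n+1}^0=\frac{W_{n+1}(q)}{n+1}\big(\Phi_{n+1}(0;q)-\varphi^*\big)>0 .
\]
At $r=\tilde q$, Proposition \ref{p:concave}(ii) and \eqref{b:delta} give, for $\bar n\le n\le\hat n$,
\[
T_{n+1}=T_n-\delta_n(\rho\sigma_n-\varphi^*)\le T_n-(1-\omega_m)W_n(\rho\varphi_n-\varphi^*)=\omega_mT_n+(1-\omega_m)T_n^0 .
\]
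By Step 3, $T_{\bar n}(\tilde q)<T_{\bar n}^0$. Induction now shows that $T_n(\tilde q)\le T_{\bar n}(q)$ for all $n>\bar n$. The inequality is strict if $n$ is dispersed, because $\omega_m>0$ for $m<L$.

By Steps 2--4, the right side of \eqref{b:T} is nonpositive. It is negative because, by \eqref{e:eq}, $\tilde\theta$ gives positive probability to some dispersed state. So $\tilde S<S$. Since search expenditure falls, the expected virtual price rises. \qed

\subsection{Proof of Proposition \ref{p:binom}}

Let $N\to\infty$ and $n/N\to\pi$. Since $0\le\mu_m\le d$, we have $z_m\to\pi y$ uniformly. By \eqref{a:Phi}, $\Phi_n$ converges uniformly to the strictly decreasing function
\[
\Phi(x)=\frac{(k+1)\pi y-1}{s(1-\eta\pi y)} .
\]
Put $\varphi=\int\Phi$. We also have $W_n\to W=\pi s(1-\pi)^d(1-\eta\pi)>0$. By \eqref{b:delta}, $N\delta_n$ has a positive limit.

For fixed $k$ and $q$, the quantities $\Phi_n$, $W_n$ and $N\delta_n$ are bounded uniformly in $n$ and $N$. For the last of these, note that the entrant is sampled with probability at most $(k+1)/N$. The law of large numbers therefore gives
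\[
\sum_n\theta_n\partial B_n\to W\Big(\Phi(0)\varphi-\int\Phi^2\Big),\qquad
\sigma^*\to\varphi-\frac{\Var\Phi}{\Phi(0)-\varphi}<\varphi .
\]
The computation in the proof of Lemma \ref{l:q} shows that the first limit is decreasing in $q$. At $q=1$ it equals $Wt(t-3)/(6k^2)>0$, where $t=(k+1)\pi$. So the equilibrium is stable for large $N$.

A rise in $\pi$ generates the flows $\gamma_n=N\binom{N-1}n\pi^n(1-\pi)^{N-1-n}$. By Proposition \ref{p:concave}(ii) and the law of large numbers,
\[
\frac{\sum_n\gamma_n\delta_n\sigma_n}{\sum_n\gamma_n\delta_n}\ge\frac{\sum_n\gamma_n\delta_n\varphi_n}{\sum_n\gamma_n\delta_n}\to\varphi .
\]
For large $N$ the left side exceeds $\sigma^*$, so $\dot S<0$ by \eqref{e:main}. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Armstrong, M., J. Vickers and J. Zhou (2009): ``Consumer Protection and the Incentive to Become Informed,'' \emph{Journal of the European Economic Association}, 7, 399--410.
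\item Atayev, A. (2022): ``Uncertain Product Availability in Search Markets,'' \emph{Journal of Economic Theory}, article 105524; arXiv:2109.15211.
\item Bergemann, D., B. Brooks and S. Morris (2021): ``Search, Information, and Prices,'' \emph{Journal of Political Economy}, 129, 2275--2319.
\item Burdett, K. and K. Judd (1983): ``Equilibrium Price Dispersion,'' \emph{Econometrica}, 51, 955--969.
\item Fershtman, C. and A. Fishman (1994): ``The `Perverse' Effects of Wage and Price Controls in Search Markets,'' \emph{European Economic Review}, 38, 1099--1112.
\item Janssen, M. and J. L. Moraga-Gonz\'alez (2004): ``Strategic Pricing, Consumer Search and the Number of Firms,'' \emph{Review of Economic Studies}, 71, 1089--1118.
\item Janssen, M. and M. Non (2009): ``Going Where the Ad Leads You: On High Advertised Prices and Searching Where to Buy,'' \emph{Marketing Science}, 28, 87--98.
\item Lester, B. (2011): ``Information and Prices with Capacity Constraints,'' \emph{American Economic Review}, 101, 1591--1600.
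\item Mantel, N. and B. Hankey (1975): ``The Odds Ratios of a $2\times2$ Contingency Table,'' \emph{The American Statistician}, 29, 143--145.
\item Moraga-Gonz\'alez, J. L., Z. S\'andor and M. Wildenbeest (2017): ``Nonsequential Search Equilibrium with Search Cost Heterogeneity,'' \emph{International Journal of Industrial Organization}, 50, 392--414.
\end{list}

\end{document}
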